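\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\no}{\noindent}

\begin{document}
\title[H\'enon maps with biholomorphic escaping sets]{An elementary proof of the rigidity of H\'enon maps with biholomorphic escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pal's theorem that two H\'enon maps $H$ and $F$ with biholomorphic escaping sets satisfy
\[
F=A_1\circ H\circ A_2
\]
for some affine automorphisms $A_1,A_2$ of $\C^2$. The proof needs no covering space and no power series expansions, and it does not assume that the degrees agree. We also correct one constant in the explicit form of the theorem.
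\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Friedland--Milnor \cite{FM}, a polynomial automorphism of $\C^2$ with non-trivial dynamics is conjugate to a composition of \emph{H\'enon maps}
\[
H(x,y)=(y,p(y)-\delta x).
\]
Here $\delta\neq 0$ is the Jacobian of $H$, and $p$ is a polynomial whose degree $d\geq 2$ is called the degree of $H$. The \emph{escaping set} of $H$ is the open set
\[
I_H^+=\{P\in\C^2:\lVert H^n(P)\rVert\to\infty\text{ as }n\to\infty\}.
\]
This note concerns the following question. \emph{How much of $H$ can be recovered from the complex manifold $I_H^+$?}

Hubbard--Oberste-Vorth \cite{HO} described $I_H^+$ as a quotient of $\C\times(\C\setminus\bar{\mathbb D})$ by a group isomorphic to $\mathbb Z[1/d]/\mathbb Z$, and Bousch \cite{Bousch} used this covering to find the automorphisms of $I_H^+$ when $d=2$. With his method, Bonnot--Radu--Tanase \cite{BRT} proved that $I_H^+$ determines a normalized quadratic H\'enon map, that this fails in higher degree, and that for given $d$ it determines $\delta^{d-1}$. Pal \cite{Pal} then treated all degrees. Her proof lifts a biholomorphism to the covering, compares deck transformations to relate two auxiliary polynomials $Q_H$ and $Q_F$, and returns to the H\'enon maps by two inductions on coefficients of power series. Unequal Jacobians require the result of \cite{BRT} and a second pass with the $(d-1)$-st iterates. The recent papers \cite{BV}, \cite{Mahima} and \cite{MP}, on compositions, skew products and automorphism groups, also work through the covering.

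We prove the following two theorems directly, by following pairs of nearby orbits. No result from the theory of H\'enon maps is assumed. A polynomial of degree $d$ is called \emph{centered} if it has no term of degree $d-1$.

\begin{thm}\label{main}
Let $H(x,y)=(y,p_H(y)-\delta_Hx)$ and $F(x,y)=(y,p_F(y)-\delta_Fx)$ be H\'enon maps with $p_H$ and $p_F$ monic and centered. If $I_H^+$ and $I_F^+$ are biholomorphic, then $H$ and $F$ have the same degree $d$, and
\[
\beta p_H(y)=\alpha p_F(\alpha y),\qquad \delta_F=\gamma\delta_H,
\]
where $\alpha^{d+1}=\beta$, $\beta^{d-1}=\gamma$ and $\gamma^{d-1}=1$. Consequently
\[
F=L\circ B\circ H\circ B,
\]
with $B(x,y)=(\gamma\alpha\beta^{-1}x,\alpha^{-1}y)$ and $L(x,y)=(\gamma^{-1}\beta x,\beta y)$.
\end{thm}

\begin{thm}\label{main'}
If two H\'enon maps $H$ and $F$ have biholomorphic escaping sets, then $F=A_1\circ H\circ A_2$ for some affine automorphisms $A_1$ and $A_2$ of $\C^2$.
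\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Pal}, with two differences. First, the equality of the degrees, which the proof in \cite{Pal} assumes, is here a conclusion. Second, \cite{Pal} has $\beta^{d-1}=1$ where we have $\beta^{d-1}=\gamma$. The two conditions agree when $\delta_H=\delta_F$. Otherwise the change is necessary: in Example \ref{example} no admissible $\beta$ satisfies $\beta^{d-1}=1$. (We take $\gamma=\delta_F/\delta_H$, as in the last section of \cite{Pal}, since the formula for $F$ requires it.)

\section{Preliminaries}

\no
In this section $H(x,y)=(y,p(y)-\delta x)$, with $p$ monic and centered of degree $d$. Write $H^n=(y_{n-1},y_n)$. Thus the functions $y_n$ on $\C^2$ satisfy $y_{-1}=x$, $y_0=y$ and
\begin{equation}\label{rec}
p(y_n)=y_{n+1}+\delta y_{n-1}.
\end{equation}
The first three constructions below are standard (see \cite{HO}, \cite{MNTU}).

\medskip\no
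{\it Filtration:} On $V_R^+=\{|y|>\max\{|x|,R\}\}$, with $R\ge 4$, we have
\begin{equation}\label{ratio}
y_1/y^d=1+O\left((1+|x|)/|y|^2\right).
\end{equation}
Fix $R$ so large that $|y_1/y^d-1|\leq 1/2$ on $V_R^+$. Then $|y_1|\geq |y|^2/2\geq 2|y|$ there, so $H(V_R^+)\subset V_R^+\subset I_H^+$. Conversely, an unbounded orbit has $|y_n|>\max\{|y_{n-1}|,R\}$ for some $n$. Hence $I_H^+$ is the increasing union of the open sets $H^{-n}(V_R^+)$.

\medskip\no
{\it B\"ottcher function:} With principal roots, the product
\[
\phi=y\prod_{n\geq 0}\left(y_{n+1}/y_n^d\right)^{1/d^{n+1}}
\]
defines a holomorphic function on $V_R^+$ with $|\phi|\geq|y|/2>1$ and $\phi\circ H=\phi^d$. For $n\geq1$, (\ref{ratio}) gives $y_{n+1}/y_n^d=1+O(1/|y_n|)=1+O(1/|y|^2)$. Therefore
\begin{equation}\label{phi}
\phi(x,y)=y+O\left((1+|x|)/|y|\right)\quad\text{on }V_R^+.
\end{equation}
Put $\phi_n=\phi\circ H^n$ on $H^{-n}(V_R^+)$, so that $\phi_{n+1}=\phi_n^d$.

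\medskip\no
{\it Green's function:} The functions $d^{-n}\log|\phi_n|$ glue to a positive pluriharmonic function $G=G_H^+$ on $I_H^+$, and $G\circ H=d\cdot G$. On a compact set $K\subset I_H^+$, for large $n$, the function $\phi_n$ is defined and $|y_{n-1}|^2\leq 2|y_n|$. So, by (\ref{phi}),
\begin{equation}\label{orbit}
|\phi_n|=e^{d^nG}\quad\text{and}\quad y_n=\phi_n+o(1)\quad\text{uniformly on }K\text{ as }n\to\infty.
\end{equation}

\medskip\no
{\it A vector field:} Since $G$ is pluriharmonic, the vector field $X=2(\partial_yG,-\partial_xG)$ is holomorphic on $I_H^+$. On $V_R^+$ it equals $(\partial_y\phi,-\partial_x\phi)/\phi$. It is characterized by $\det(X,v)=2\,\partial G(v)$ for all $v\in\C^2$. As $H$ multiplies determinants by $\delta$ and $G$ by $d$,
\begin{equation}\label{equiv}
DH\cdot X=(\delta/d)\,X\circ H.
\end{equation}

\begin{lem}\label{flow}
{\rm(i)} The field $X$ has no zeros, and its integral curve with initial point $P\in I_H^+$ is an injective holomorphic map $\xi_P:\C\to I_H^+$. For each $t\in\C$, we have $\phi_n(\xi_P(t))=\phi_n(P)$ for all large $n$.

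{\rm(ii)} For each compact $K\subset I_H^+$ there is an $N$ with the following property. If $n\geq N$ and $P,P'\in K$ satisfy $\phi_{n+1}(P')=\phi_{n+1}(P)$, then $P'=\xi_P(t)$, where
\begin{equation}\label{time}
(\delta/d)^{n+1}\,t=\bigl(y_n(P')-y_n(P)\bigr)\bigl(\phi_{n+1}(P)+o(1)\bigr).
\end{equation}
If in addition $\phi_n(P')\neq\phi_n(P)$, then
\begin{equation}\label{logtime}
\log|t|=(d+1)d^n\,G(P)+O(n).
\end{equation}
The error terms refer to $n\to\infty$ and are uniform in $P$ and $P'$.
\end{lem}

\begin{proof}
Let $w\in\C$ be large and let $D=\{|x|<|w|^{2/3}\}$. The set $D\times\{|y-w|\leq|w|/2\}$ lies in $V_R^+$, and on it $\phi-y=O(|w|^{-1/3})$ by (\ref{phi}). By Rouch\'e's theorem, it meets $\{\phi=w\}$ in a holomorphic graph $\Gamma$ over $D$, on which $y=w+O(|w|^{-1/3})$. Cauchy's estimate on discs of radius $|w|/4$ gives $\partial_y\phi=1+O(|w|^{-4/3})$ on $\Gamma$.

The field $X$ is tangent to $\Gamma$ and has first component $\partial_y\phi/w\neq0$. So time along $\Gamma$, as a function of $x\in D$, is a primitive $\tau$ of $w/\partial_y\phi=w+O(|w|^{-1/3})$. Integrating over a segment,
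\begin{equation}\label{tau}
\tau(x')-\tau(x)=(x'-x)\left(w+O(|w|^{-1/3})\right)\qquad(x,x'\in D).
\end{equation}
In particular $\tau$ is injective, and $\Gamma$ is parametrized by an injective integral curve $\sigma:\tau(D)\to\Gamma$ of $X$, with first component $\tau^{-1}$.

Now let $P\in K$ and $w=\phi_{n+1}(P)$, with $n$ large. By (\ref{orbit}), $H^{n+1}(P)\in\Gamma$, and $D$ contains the closed unit disc about $y_n(P)=O(|w|^{1/2})$. Normalize $\tau$ by $\tau(y_n(P))=0$. On the boundary of this unit disc $|\tau|\geq|w|/2$, so $\tau(D)\supset\{|s|<|w|/2\}$ by Rouch\'e's theorem. By (\ref{equiv}),
\[
t\mapsto H^{-(n+1)}\left(\sigma\left((\delta/d)^{n+1}t\right)\right)
\]
is an injective integral curve of $X$ with initial point $P$, on which $X\neq0$ and $\phi_{n+1}$ is constant. Its domain is connected and contains the disc of radius $\frac12|d/\delta|^{n+1}e^{d^{n+1}G(P)}$ about $0$. These radii tend to infinity, so (i) follows from the uniqueness of integral curves.

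If $P'$ is as in (ii), then $H^{n+1}(P')\in\Gamma$ as well. Hence $P'=\xi_P(t)$ with $(\delta/d)^{n+1}t=\tau(y_n(P'))$, and (\ref{tau}) gives (\ref{time}). Finally, $\phi_n(P')=\eta\,\phi_n(P)$ with $\eta^d=1$, so $y_n(P')-y_n(P)=(\eta-1)\phi_n(P)+o(1)$. When $\eta\neq1$, taking logarithms in (\ref{time}) gives (\ref{logtime}).
\end{proof}

\section{Outline of the proof}

\no
The curve $\xi_P$ comes back arbitrarily close to $P$, at very large times $t_n$. A biholomorphism of escaping sets can only multiply time by a constant, so formula (\ref{time}) computes $t_n$ in two ways, from $H$ and from $F$. We compare the answers with increasing precision. The size of $\log|t_n|$ gives the degree (Section 4), the leading term of $t_n$ gives the Jacobian (Section 5), and the smallness of the error gives the polynomial (Section 6).

Several ingredients come from earlier work. The function $\tau$ is the restriction to one leaf of the integral used to construct the covering of Hubbard--Oberste-Vorth (see \cite[Lemma 7.3.7]{MNTU}). The flow of $X$ is the group of translations of that covering, which appears in \cite{Bousch} and \cite{BV}. The use of Liouville's theorem, and the comparison of points whose B\"ottcher coordinates differ by a root of unity of high order, go back to Bousch. The repelling fixed point in Lemma \ref{jac} is used as in \cite{Pal}. The saving comes from expressing time through the orbit itself, so that the recurrence (\ref{rec}) replaces $Q_H$, $Q_F$ and their expansions.

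\section{Relation between $G_H^+$ and $G_F^+$}

\no
Let $H$ and $F$ be as in Theorem \ref{main}, of degrees $d$ and $d'$, and let $a:I_H^+\to I_F^+$ be a biholomorphism. We keep the notation $y_n,\phi_n,G,\xi_P$ for $H$. The corresponding functions for $F$, \emph{composed with $a$}, are denoted by $\hat y_n,\hat\phi_n,\hat G$. The vector field of $F$ and its integral curves are denoted by $X^F$ and $\xi^F$.

\begin{lem}\label{linear}
For each $P\in I_H^+$ there is $b\neq0$ such that $a(\xi_P(t))=\xi^F_{a(P)}(bt)$ for all $t\in\C$.
\end{lem}

\begin{proof}
Let $f=a\circ\xi_P$. The function $G_F^+\circ f$ is positive and harmonic on $\C$, hence constant. So $\det(X^F\circ f,f')=0$. Since $X^F$ has no zeros, $f'=h'\cdot X^F\circ f$ for an entire function $h$ with $h(0)=0$. By uniqueness for this differential equation, $f=\xi^F_{a(P)}\circ h$. As $f$ is injective, so is $h$, and therefore $h(t)=bt$ with $b\ne0$.
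\end{proof}

\no
{\it Return times:} Let $P\in I_H^+$, let $K\subset I_H^+$ be a closed ball centered at $P$, and put $\epsilon=e^{2\pi i/d}$. Fix $j$ such that $\phi_j$ is defined near $P$. It is non-constant there, hence open. So for large $n$ we can choose $P_n\in K$, with $P_n\to P$, such that $\phi_j(P_n)=\exp(2\pi i/d^{\,n+1-j})\,\phi_j(P)$. Then
\begin{equation}\label{Pn}
\phi_n(P_n)=\epsilon\,\phi_n(P),\qquad\phi_{n+1}(P_n)=\phi_{n+1}(P).
\end{equation}
By Lemmas \ref{flow} and \ref{linear}, there are $t_n\in\C$ with
\begin{equation}\label{tn}
P_n=\xi_P(t_n),\qquad a(P_n)=\xi^F_{a(P)}(bt_n).
\end{equation}
Since the integral curves are injective, these are the only times at which $P_n$ and $a(P_n)$ are reached.

\begin{lem}\label{degree}
We have $d=d'$, and $\hat G/G$ takes its values in $\{d^s:s\in\mathbb Z\}$.
\end{lem}

\begin{proof}
By (\ref{logtime}), $\log|t_n|\sim(d+1)d^nG(P)$. Let $N$ be given by Lemma \ref{flow}(ii) for $F$ and $a(K)$. By (\ref{tn}) and Lemma \ref{flow}(i), there is a least $m=m_n\geq N$ with $\hat\phi_{m+1}(P_n)=\hat\phi_{m+1}(P)$. Formula (\ref{time}) for $F$ bounds $|bt_n|$ in terms of $m_n$, so $m_n\to\infty$. For large $n$, minimality then gives $\hat\phi_{m_n}(P_n)\neq\hat\phi_{m_n}(P)$, and (\ref{logtime}) applies to $F$. Hence
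\[
(d+1)\,d^n\,G(P)\sim\log|t_n|\sim(d'+1)\,(d')^{m_n}\,\hat G(P).
\]
Dividing consecutive terms, we get $(d')^{m_{n+1}-m_n}\to d$. So $d$ is a power of $d'$, and $d\geq d'$. By symmetry $d=d'$. Then $d^{\,n-m_n}$ tends to the positive number $\hat G(P)/G(P)$, which must be an integer power of $d$.
\end{proof}

\section{Relation between $\delta_H$ and $\delta_F$}

\no
Fix $P$ and the ball $K$. By Lemma \ref{degree} and continuity, $\hat G=d^sG$ on $K$ for a single integer $s$. Replacing $a$ by $F^{-s}\circ a$, we may assume that $\hat G=G$ on $K$. Let $b$, $P_n$ and $t_n$ be as in Section 4 for this map $a$.

For large $n$, the holomorphic function $\hat\phi_n/\phi_n$ has modulus one on $K$. It is therefore a constant $\alpha_n$, with $|\alpha_n|=1$ and $\alpha_{n+1}=\alpha_n^d$. Put $z_n=\hat y_n/\alpha_n$. By (\ref{orbit}) for $H$ and for $F$,
\begin{equation}\label{close}
y_n=\phi_n+o(1)\quad\text{and}\quad z_n=\phi_n+o(1)\quad\text{uniformly on }K.
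\end{equation}
Write $\gamma=\delta_F/\delta_H$ and $\zeta_n=\phi_n(P)$, and let
\[
\Delta y_n=y_n(P_n)-y_n(P),\qquad\Delta z_n=z_n(P_n)-z_n(P).
\]

\begin{lem}\label{jac}
We have $\gamma^{d-1}=1$, and $\alpha_n^{d^2-1}=\gamma$ for all large $n$. Moreover,
\begin{equation}\label{key}
\Delta z_n-\Delta y_n=o\left(|\zeta_n|^{1-d}\right).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{Pn}), $\hat\phi_{n+1}(P_n)=\hat\phi_{n+1}(P)=\alpha_n^d\zeta_n^d$. So (\ref{time}) applies to both maps with the same $n$:
\[
(\delta_H/d)^{n+1}t_n=\Delta y_n\,\bigl(\zeta_n^d+o(1)\bigr),\qquad
(\delta_F/d)^{n+1}bt_n=\alpha_n\Delta z_n\,\bigl(\alpha_n^d\zeta_n^d+o(1)\bigr).
\]
Dividing, we obtain
\begin{equation}\label{kappa}
\frac{\Delta z_n}{\Delta y_n}=\kappa_n\left(1+o(|\zeta_n|^{-d})\right),\quad\text{where }\kappa_n=\frac{b\,\gamma^{n+1}}{\alpha_n^{d+1}}.
\end{equation}
By (\ref{Pn}) and (\ref{close}), both $\Delta y_n$ and $\Delta z_n$ equal $(\epsilon-1)\zeta_n+o(1)$. Hence $\kappa_n\to1$, and
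\[
v_n:=\alpha_n^{d^2-1}=\gamma\,\kappa_n/\kappa_{n+1}\longrightarrow\gamma.
\]
Since $v_{n+1}=v_n^d$, it follows that $\gamma^{d-1}=1$. Thus $\gamma$ is a fixed point of $v\mapsto v^d$ with multiplier $d>1$, and an orbit can converge to it only by landing on it. So $v_n=\gamma$ for large $n$. Then $\kappa_n$ is eventually constant, hence eventually equal to $1$, and (\ref{kappa}) becomes (\ref{key}).
\end{proof}

\section{Relation between $p_H$ and $p_F$}

\no
By Lemma \ref{jac}, the sequence $\alpha_n$ takes only finitely many values. Let $\alpha$ be any value that it takes infinitely often. Then $\alpha^{d^2-1}=\gamma$.

\begin{lem}\label{poly}
We have $p_F(\alpha y)=\alpha^dp_H(y)$.
\end{lem}

\begin{proof}
The polynomial $q(y)=\alpha^{-d}p_F(\alpha y)$ is monic and centered. Suppose that $q\neq p_H$, and let $cy^k$ be the leading term of $p_H-q$, so that $c\ne0$ and $0\leq k\leq d-2$. Let $n\to\infty$ through the indices with $\alpha_n=\alpha$. All estimates below are uniform on $K$.

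Divide the recurrence (\ref{rec}) for $F$ by $\alpha_{n+1}=\alpha^d$. Since $\alpha_{n+1}/\alpha_{n-1}=\alpha_{n-1}^{d^2-1}=\gamma$, it becomes
\[
q(z_n)=z_{n+1}+\delta_Hz_{n-1},\qquad\text{while}\qquad p_H(y_n)=y_{n+1}+\delta_Hy_{n-1}.
\]
By (\ref{close}), the right hand sides differ by $o(1)$. Therefore
\[
q(z_n)-q(y_n)=(p_H-q)(y_n)+o(1)=(c+o(1))\,\phi_n^k.
\]
On the other hand, integrating $q'$ from $y_n$ to $z_n$ and using (\ref{close}) again,
\[
q(z_n)-q(y_n)=(z_n-y_n)\,(d+o(1))\,\phi_n^{d-1}.
\]
Hence $z_n-y_n=(c/d+o(1))\,\phi_n^{k+1-d}$. Evaluate this at $P_n$ and at $P$, where $\phi_n$ equals $\epsilon\zeta_n$ and $\zeta_n$, and subtract:
\[
\Delta z_n-\Delta y_n=\left(\frac cd\left(\epsilon^{k+1}-1\right)+o(1)\right)\zeta_n^{k+1-d}.
\]
As $1\leq k+1\leq d-1$, we have $\epsilon^{k+1}\neq1$. This contradicts (\ref{key}).
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{main'}}

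\no
{\it Proof of Theorem \ref{main}:} The degrees agree by Lemma \ref{degree}. Put $\beta=\alpha^{d+1}$. Lemma \ref{jac} gives $\beta^{d-1}=\gamma$ and $\gamma^{d-1}=1$, and Lemma \ref{poly} gives $\alpha p_F(\alpha y)=\beta p_H(y)$. Since $L\circ B(x,y)=(\alpha x,\beta\alpha^{-1}y)$,
\[
L\circ B\circ H\circ B(x,y)=\left(y,\ \beta\alpha^{-1}p_H(\alpha^{-1}y)-\gamma\delta_Hx\right),
\]
which is $F(x,y)$. \qed

\medskip\no
{\it Proof of Theorem \ref{main'}:} Conjugating $(y,p(y)-\delta x)$ by $(x,y)\mapsto(ux+v,uy+v)$ keeps $\delta$ and replaces $p(y)$ by $u^{-1}\left(p(uy+v)-(1+\delta)v\right)$. This polynomial is monic and centered for suitable $u\neq0$ and $v$. An affine conjugacy carries one escaping set onto the other, so Theorem \ref{main} applies to affine conjugates of $H$ and $F$. Absorbing the conjugacies into $A_1$ and $A_2$ finishes the proof. \qed

\medskip
The next example shows that $\beta^{d-1}=\gamma$ cannot be replaced by $\beta^{d-1}=1$.

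\begin{ex}\label{example}
Let $\theta=e^{2\pi i/9}$ and $\omega=\theta^3$, and let
\[
H(x,y)=(y,\ y^4+y-x),\qquad F(x,y)=(y,\ y^4+\omega y-\omega^2x).
\]
For $T(x,y)=(\theta x,\theta^4y)$ we have
\[
F\circ T(x,y)=\left(\theta^4y,\ \theta^7(y^4+y-x)\right)=\omega\,T\circ H(x,y).
\]
Since $H$ commutes with multiplication by $\omega$, we get $F^n\circ T=\omega^n\,T\circ H^n$, and so $T(I_H^+)=I_F^+$. If $\beta p_H(y)=\alpha p_F(\alpha y)$ with $\beta\neq0$, then $\beta=\alpha^5=\omega\alpha^2$. Hence $\alpha^3=\omega$ and $\beta^3=\omega^2\neq1$.
\end{ex}

\begin{rem}
The proof also shows that the escaping sets in Theorem \ref{main} are linearly equivalent. For all large $n$, the value $\alpha_n$ recurs infinitely often, so Lemmas \ref{jac} and \ref{poly} say that the isometries $T_n(x,y)=(\alpha_{n-1}x,\alpha_ny)$ satisfy $F\circ T_n=T_{n+1}\circ H$. Thus $F^k\circ T_n=T_{n+k}\circ H^k$ for $k\geq0$, and $T_n(I_H^+)=I_F^+$.
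\end{rem}

\end{document}
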